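\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1}}
\newcommand{\qed}{\hfill q.e.d.\medskip}
\begin{document}

\title{\bf Simons' formula and the Cartan type identity for
isoparametric hypersurfaces in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Koike's theorem that a complete curvature-adapted
isoparametric hypersurface in a symmetric space of non-compact type, without
focal points of non-Euclidean type on the ideal boundary, is a principal orbit
of a Hermann action. The Cartan type identity behind this theorem is obtained,
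for the compact and the non-compact type at once, as one Laurent coefficient of
Simons' formula for the parallel hypersurfaces. Only the distance parameter is
made complex. No complexified submanifold and no infinite dimensional geometry
is needed.
\end{abstract}

\noindent
{\small Keywords: isoparametric hypersurface, Simons' formula, complex focal
radius, Hermann action}

\section{Introduction}
A connected hypersurface $M$ of a Riemannian manifold is called
{\it isoparametric} if, locally, $M$ and all nearby parallel hypersurfaces have
constant mean curvature (see [HLO]). Let $v$ be a unit normal field of $M$, $A$
the shape operator and $R$ the ambient curvature tensor. One calls $M$
{\it curvature-adapted} if $A$ commutes with the Jacobi operator
$R(v):=R(\cdot,v)v$ on $TM$. In a symmetric space $G/K$, examples with both
properties come from {\it Hermann actions}, that is, actions of subgroups $H$
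with $({\rm Fix}\,\hat\sigma)_0\subset H\subset{\rm Fix}\,\hat\sigma$ for an
involution $\hat\sigma$ of $G$: one takes a principal orbit of codimension one
(see [GT] and [Koi3]).

In a space form of curvature $c$, Cartan [C] found that each principal
curvature $\lambda_0$ of an isoparametric hypersurface satisfies
\begin{equation}\label{cartan}
\sum_{\lambda\ne\lambda_0}m_\lambda\,
\frac{c+\lambda\lambda_0}{\lambda-\lambda_0}=0,
\end{equation}
where $m_\lambda$ is the multiplicity of the principal curvature $\lambda$.
Nomizu [N] related this to the minimality of the focal submanifolds. Identities
of this kind in rank one symmetric spaces are due to D'Atri [D] and Berndt [B].
Koike [Koi5] treated symmetric spaces of any rank, and deduced a homogeneity
theorem in the non-compact case. The purpose of this paper is to prove the
three theorems of [Koi5] by elementary means.

For $\mu\in\mathbb R$ and $r\in\mathbb C\setminus\{0\}$, put
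$\tau_r(\mu):=\sqrt\mu\cot(r\sqrt\mu)$, with $\tau_r(0):=1/r$. The choice of the
square root does not matter, and for $\mu\le0$ this is the function
$\hat\tau_r$ of [Koi5]. For $x\in M$, put
\begin{align*}
m_{\lambda,\mu}&:=\dim\bigl(\Ker(A_x-\lambda\,{\rm id})\cap
\Ker(R(v_x)-\mu\,{\rm id})\bigr),\\
S_r^x&:=\{(\lambda,\mu)\mid m_{\lambda,\mu}>0,\ \lambda\ne\tau_r(\mu)\}.
\end{align*}

\hd{Theorem A.} {\sl Let $M$ be a curvature-adapted isoparametric hypersurface
in a symmetric space of compact type. For every focal radius $r$ of $M$ and
every $x\in M$,
\begin{equation}\label{identity}
\sum_{(\lambda,\mu)\in S_r^x}m_{\lambda,\mu}\,
\frac{\mu+\lambda\tau_r(\mu)}{\lambda-\tau_r(\mu)}=0.
\end{equation}}

\hd{Theorem B.} {\sl Let $M$ be a curvature-adapted isoparametric hypersurface
in a symmetric space $N$ of non-compact type. Then \eqref{identity} holds for
every complex focal radius $r$ of $M$ and every $x\in M$. If $M$ has no focal
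point of non-Euclidean type on the ideal boundary $N(\infty)$, then a complex
focal radius exists.}

\hd{Remark 1.1.} (i) If $\tau_r(\mu)=\infty$, the fraction in \eqref{identity}
stands for its limit $-\lambda$.

(ii) In [Koi5], $M$ is complete, the space in Theorem A is simply connected,
and the identity in Theorem B is stated for real analytic $M$ satisfying the
condition on $N(\infty)$. None of these assumptions is used here.

\medskip
The main result is the following.

\hd{Theorem C.} {\sl Let $M$ be a complete curvature-adapted isoparametric
hypersurface in a symmetric space $N$ of non-compact type, without focal points
of non-Euclidean type on $N(\infty)$. Then $M$ is a principal orbit of a
Hermann action.}

\medskip
In [Koi5], Theorem B is proved by complexifying $M$ inside
$G^{\bf c}/K^{\bf c}$, lifting the result to an infinite dimensional
anti-Kaehlerian space, and comparing traces of shape operators of focal
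submanifolds in the two spaces. This rests on the theory developed in
[Koi1,\,2]. The last step of Theorem C uses, in addition, the partial tubes of
[Koi4].

We work on $M$ itself. Simons' formula for the parallel hypersurface at distance
$t$ is an identity between meromorphic functions of $t$. At a complex focal
radius, one side has a pole of order at most two. The coefficient of the pole of
order three on the other side is a non-zero multiple of the sum in
\eqref{identity}, and Theorems A and B follow. For Theorem C, the identity
yields a reflection of $N$, and the growth rate of the volume of the parallel
hypersurfaces shows that the centralizer of this reflection is transitive on
$M$.

\hd{Remark 1.2.} Several ingredients have earlier sources. The description of
complex focal radii as zeros of an entire function is from [Koi1]. The sign
argument in Lemma 4.1, and the plan of passing through a reflective submanifold,
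are from [Koi5]. Ge and Tang [GeT] proved the minimality of real focal
submanifolds by expanding the mean curvature of tubes. Poles of the mean
curvature, and the entire extension of the Jacobian, are also used in [Mu] and
[LTY]. The criterion for reflectivity in Lemma 4.2 is Leung's [L]. The relation
between cohomogeneity one and normal spaces of rank one is due to Berndt and
Tamaru [BT], and our way of detecting rank one in Lemma 4.3 is modelled on the
familiar argument for harmonic symmetric spaces (cf.\ [E]). We know of no
earlier use of Simons' formula at a complex focal radius. Apart from textbook
facts (see [H] and [O]), everything we use is proved below.

\medskip
Section 2 fixes the notation and recalls Simons' formula. Theorems A and B are
proved in Section 3, and Theorem C in Section 4.

\section{Basic notions}
Let $N=G/K$ be a symmetric space of compact or non-compact type and of dimension
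$n+1$, where $G$ is the identity component of the isometry group. We write
$\widetilde\nabla$ for its connection, $\Exp$ for its exponential map, and
$R(X,Y)=[\widetilde\nabla_X,\widetilde\nabla_Y]-\widetilde\nabla_{[X,Y]}$. Let
$M$ be a curvature-adapted isoparametric hypersurface, with connection $\nabla$,
unit normal field $v$ and shape operator $A=-\widetilde\nabla v$. (If no global
$v$ exists, we pass to a double cover.)

We begin with the parallel hypersurfaces. Put
$f_t(x):=\gamma_x(t):=\Exp(tv_x)$. {\it We always identify $T_{f_t(x)}N$ with
$T_xN$ by parallel translation along $\gamma_x$.} Then $\gamma_x'(t)=v_x$, the
tensor $R$ does not depend on $t$, and by the Jacobi equation the differential
of $f_t$ is the endomorphism
$$Y_t=\cos\bigl(t\sqrt{R(v)}\bigr)
-\frac{\sin\bigl(t\sqrt{R(v)}\bigr)}{\sqrt{R(v)}}\,A$$
of $TM$. The right-hand side involves only power series in $R(v)$. Hence it is
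smooth in $(x,t)\in M\times\mathbb C$ and holomorphic in $t$. We extend all
tensors complex multilinearly and denote $d/dt$ by a prime. Put
$$\theta(t):=\det Y_t,\qquad A_t:=-Y_t'Y_t^{-1},\qquad \rho:=\Tr R(v).$$
The zeros of $\theta$ are the {\it complex focal radii}, and the real zeros are
the {\it focal radii}. For small real $t$, $A_t$ is the shape operator of the
(locally defined) parallel hypersurface $M_t$. From $Y_t''=-R(v)Y_t$ we get
$A_t'=A_t^2+R(v)$, so that
\begin{equation}\label{riccati}
\Tr A_t=-\theta'/\theta,\qquad \Tr A_t^2=(\Tr A_t)'-\rho .
\end{equation}
Since $M$ is isoparametric, $\theta'/\theta$ is locally independent of $x$ for
small real $t$. As $\theta(0)=1$ and $M$ is connected, the identity theorem shows
that {\it the entire function $\theta$ does not depend on $x$}.

At a given point $x$, choose an orthonormal basis $e_1,\dots,e_n$ of $T_xM$ with
$Ae_i=\lambda_ie_i$ and $R(v)e_i=\mu_ie_i$. This basis will never be
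differentiated along $M$. We have $Y_te_i=y_i(t)e_i$ and
$A_te_i=\lambda_i(t)e_i$, where
\begin{equation}\label{yi}
y_i(t)=\cos(t\sqrt{\mu_i})-\lambda_i\frac{\sin(t\sqrt{\mu_i})}{\sqrt{\mu_i}},
\qquad \lambda_i(t)=-\frac{y_i'(t)}{y_i(t)} .
\end{equation}
The function $y_i$ is a non-zero solution of $y''=-\mu_iy$. So if $y_i(r)=0$,
then $y_i'(r)\ne0$ and $y_i''(r)=0$, which gives
\begin{equation}\label{pole}
\lambda_i(t)=-\frac1{t-r}+O(t-r).
\end{equation}

Next let $N$ be of non-compact type, and put $a_i:=\sqrt{-\mu_i}\ge0$. An end
point of $\gamma_x$ in $N(\infty)$ is a {\it focal point of non-Euclidean type}
if some $M$-Jacobi field $J$ along $\gamma_x$ is $o(|t|)$ towards that end and
the plane spanned by $v_x$ and $J(0)$ has non-zero curvature. Suppose that there
is no such point. Then $\lambda_i=\pm a_i\ne0$ is impossible, because it would
give the Jacobi field $e^{\mp a_it}e_i$. Consequently, either
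$a_i=\lambda_i=0$ and $y_i\equiv1$, or there is $s_i\in\mathbb R$ such that $y_i$
is a non-zero multiple of
\begin{equation}\label{list}
\begin{cases}
t-s_i & (a_i=0\ne\lambda_i),\\
\sinh a_i(t-s_i) & (0<a_i<|\lambda_i|),\\
\cosh a_i(t-s_i) & (|\lambda_i|<a_i).
\end{cases}
\end{equation}
Each function in \eqref{list} has zeros, and they all lie on the line
$\RE t=s_i$.

Finally we recall Simons' formula [S]. Consider any hypersurface of $N$ with
constant mean curvature. At one of its points, let $h_{ijk}$ and $h_{ijkl}$ be
the components of $\nabla A$ and $\nabla^2A$ in an orthonormal eigenbasis $e_i$
of $A$, the indices of differentiation being written last. By the Codazzi
equation, {\it a permutation of $i,j,k$ changes $h_{ijk}$ only by components of
$R$}.

\hd{Lemma 2.1.} {\sl For such a hypersurface,
$$\tfrac12\Delta\Tr A^2=\sum_{i,j,k}h_{ijk}^2+\Tr A\,\Tr A^3-(\Tr A^2)^2
+\sum_{i,j}q_{ij}\lambda_i\lambda_j,$$
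where the $q_{ij}$ are universal linear combinations of the components of $R$ in
the frame $e_1,\dots,e_n,v$.}

\pf{Proof.} Write $\equiv$ for equality modulo products of a principal curvature
and a component of $R$. Differentiating the Codazzi equation and using
$\widetilde\nabla R=0$, we see that $h_{ijkl}$ is symmetric in $i,j,k$ up to such
terms. With the Ricci identity and the Gauss equation, this gives
$$h_{iikk}\equiv h_{kiik}\equiv h_{kiki}+\lambda_i\lambda_k(\lambda_i-\lambda_k)
\equiv h_{kkii}+\lambda_i\lambda_k(\lambda_i-\lambda_k).$$
Moreover $\sum_kh_{kkii}=0$, because $\Tr A$ is constant. Substitute into
$\frac12\Delta\Tr A^2=\sum h_{ijk}^2+\sum\lambda_ih_{iikk}$. \qed

\section{Proofs of Theorems A and B}
Both theorems are contained in the following statement, in which $N$ may be of
either type.

\hd{Proposition 3.1.} {\sl Let $r\in\mathbb C$ be a zero of $\theta$. At every
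point of $M$,
$$\sum_{i\,:\,y_i(r)\ne0}\frac{y_i'(r)}{y_i(r)}=0.$$}

\pf{Proof.} Fix $x\in M$ and a basis $e_i$ as in Section 2. We first write down
Lemma 2.1 for $M_t$, where $t$ is small and real.

If a vector field $Z$ of $M$ is extended by parallel translation along the normal
geodesics, then
$\widetilde\nabla_{\partial_t}\widetilde\nabla_XZ=R(v,Y_tX)Z$ for $X\in TM$.
Hence covariant differentiation on $M_t$ in the direction $f_{t*}X$ is
$\nabla_X+\Gamma_t(X)$, where
$$\Gamma_t(X)Z:=\int_0^t\bigl(R(v,Y_uX)Z\bigr)^{\top}du$$
and $\top$ denotes the component orthogonal to $v$. Note that $\Gamma_t$ is
entire in $t$. Since $e_k=f_{t*}(e_k/y_k(t))$, the components of the covariant
derivative of the shape operator of $M_t$ are
\begin{equation}\label{hijk}
h_{ijk}(t)=\frac{b_{ijk}(t)}{y_k(t)},\qquad
b_{ijk}(t):=\bigl\langle\bigl(\nabla_{e_k}A_t+[\Gamma_t(e_k),A_t]\bigr)e_i,
e_j\bigr\rangle .
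\end{equation}
The metric induced on $M$ by $f_t$ is $\langle Y_t^2\,\cdot\,,\cdot\,\rangle$,
and its volume element is the constant multiple $\theta(t)$ of that of $M$. So
its Laplacian is ${\rm div}(Y_t^{-2}\,{\rm grad}\,\cdot\,)$, with div and grad
taken on $M$. By \eqref{riccati}, $\Tr A_t^2+\rho$ is constant on $M$. Thus
Lemma 2.1 for $M_t$ reads
\begin{equation}\label{simons}
\begin{split}
(\Tr A_t^2)^2-\Tr A_t\,\Tr A_t^3
={}&\sum_{i,j,k}h_{ijk}(t)^2
+\tfrac12\,{\rm div}(Y_t^{-2}\,{\rm grad}\,\rho)\\
&+\sum_{i,j}q_{ij}\lambda_i(t)\lambda_j(t),
\end{split}
\end{equation}
where the $q_{ij}$ do not depend on $t$.

By Cramer's rule, $\theta(t)Y_t^{-1}$ and $\theta(t)A_t$ are smooth on
$M\times\mathbb C$ and entire in $t$. Since $\theta$ does not depend on the
point, the derivatives of $Y_t^{-1}$ and $A_t$ along $M$ are meromorphic in $t$.
Therefore \eqref{simons} holds as an identity of meromorphic functions on
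$\mathbb C$. Likewise, the Codazzi equation continues to say that a permutation
of $i,j,k$ changes $h_{ijk}(t)$ by a constant.

Now put $\ep:=t-r$, ${\cal I}:=\{i\mid y_i(r)=0\}$ and $m:=\sharp{\cal I}\ge1$.
We claim that the right-hand side of \eqref{simons} is $O(\ep^{-2})$. At every
point of $M$, the poles of $Y_t^{-1}$ and $A_t$ at $r$ are simple. Hence
$\ep Y_t^{-1}$ and $\ep A_t$ are smooth in the point and holomorphic in $t$ near
$r$, by Cauchy's formula on a fixed circle about $r$. This proves the claim for
the last two terms, and it shows that $b_{ijk}=O(\ep^{-1})$. It remains to prove
\begin{equation}\label{bound}
h_{ijk}(t)=O(\ep^{-1})\qquad\text{for all }i,j,k.
\end{equation}
If one of the indices is not in ${\cal I}$, the Codazzi equation allows us to
assume that it is $k$. Then $y_k(r)\ne0$, and \eqref{bound} follows from
\eqref{hijk}. Suppose that $i,j,k\in{\cal I}$. By \eqref{pole},
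$$A_t=-\ep^{-1}P+B_t,$$
where $P$ is the smooth field of orthogonal projections onto $\Ker Y_r$, and
$B_t$ is smooth in the point and holomorphic in $t$ near $r$. Differentiating
$P^2=P$ gives $P(\nabla P)P=0$, so
$\langle(\nabla_{e_k}A_t)e_i,e_j\rangle$ is bounded near $r$. So is
$$\langle[\Gamma_t(e_k),A_t]e_i,e_j\rangle
=(\lambda_i(t)-\lambda_j(t))\,\langle\Gamma_t(e_k)e_i,e_j\rangle,$$
again by \eqref{pole}. Thus $b_{ijk}=O(1)$. As the zero of $y_k$ is simple,
\eqref{bound} follows, and the claim is proved.

On the other hand, put $c:=\sum_{i\notin{\cal I}}\lambda_i(r)$. By \eqref{pole},
$$\Tr A_t=-\frac m\ep+c+O(\ep),\quad
\Tr A_t^2=\frac m{\ep^2}+O(1),\quad
\Tr A_t^3=-\frac m{\ep^3}+O(\ep^{-1}).$$
So the left-hand side of \eqref{simons} is $mc\,\ep^{-3}+O(\ep^{-2})$. We
conclude that $c=0$. \qed

\pf{Proofs of Theorems A and B.} By \eqref{yi}, $y_i(r)\ne0$ if and only if
$\lambda_i\ne\tau_r(\mu_i)$, and in that case
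$$\frac{y_i'(r)}{y_i(r)}
=\frac{\mu_i+\lambda_i\tau_r(\mu_i)}{\lambda_i-\tau_r(\mu_i)}.$$
Hence \eqref{identity} is Proposition 3.1. If $N$ is of non-compact type, its
Ricci curvature is negative, so some $a_i$ is positive. When $M$ has no focal
point of non-Euclidean type, the corresponding $y_i$ occurs in \eqref{list}.
Therefore $\theta=\prod y_i$ has a zero. \qed

\section{Proof of Theorem C}
Let $M$ and $N$ be as in Theorem C. By \eqref{list}, the zeros of $\theta$ have
only finitely many different real parts. Let $s_0$ be the largest of them, and
let $m\ge0$ be the order of vanishing of $\theta$ at $s_0$. Neither number
depends on the point of $M$.

\hd{Lemma 4.1.} {\sl At every point of $M$, each non-constant $y_i$ has
$s_i=s_0$.}

\pf{Proof.} Take a zero $r$ of $\theta$ with $\RE r=s_0$. The non-constant $y_i$
contribute terms of the form
$$\frac1{r-s_i},\qquad a_i\coth a_i(r-s_i),\qquad a_i\tanh a_i(r-s_i)$$
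to the sum in Proposition 3.1. Wherever they are finite, $1/z$, $\coth z$ and
$\tanh z$ have real parts of the same sign as $\RE z$. Since $s_i\le s_0$, every
term has non-negative real part. An index with $s_i<s_0$ would satisfy
$y_i(r)\ne0$ and contribute a term with positive real part. This is impossible,
because the sum is zero. \qed

It follows that, for each $i$, exactly one of $y_i(s_0)$ and $y_i'(s_0)$ is zero.
Let $D_x\subset T_xM$ be spanned by the $e_i$ with $y_i'(s_0)=0$. Then
$\dim D_x=n-m$, and
\begin{equation}\label{D}
{\rm Im}\,Y_{s_0}=Y_{s_0}(D_x)=D_x,\qquad Y_{s_0}'(D_x)=0,\qquad
R(v_x)D_x\subset D_x .
\end{equation}
Put $w(x):=\gamma_x'(s_0)\in T_{f_{s_0}(x)}N$, so that $\Exp(-s_0w(x))=x$. For a
submanifold $F$ of $N$, we denote its unit normal bundle by $S(F)$. This is a
manifold of dimension $n$.

\hd{Lemma 4.2.} {\sl There is an involutive isometry $\sigma$ of $N$, with fixed
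point set $F$, such that $w$ is a local diffeomorphism of $M$ into $S(F)$.}

\pf{Proof.} The map $f_{s_0}$ has constant rank $n-m$. So each $x\in M$ has a
connected neighbourhood $U$ which $f_{s_0}$ maps submersively onto a submanifold
$F_0$, with tangent spaces $D_{x'}$ ($x'\in U$). The map $w:U\to S(F_0)$ has the
left inverse $\xi\mapsto\Exp(-s_0\xi)$. It is therefore a diffeomorphism onto an
open subset of $S(F_0)$, and this subset meets every fibre.

Let $A^{F_0}$ be the shape tensor of $F_0$. Since
$\widetilde\nabla_Xw=Y_{s_0}'X$, it follows from \eqref{D} that every
$\xi\in w(U)$, with foot point $q$, satisfies
\begin{equation}\label{poly}
A^{F_0}_\xi=0,\qquad R(\xi)\,T_qF_0\subset T_qF_0 .
\end{equation}
These are homogeneous polynomial equations in $\xi$, valid on a non-empty open
cone in each normal space. Hence they hold for all normal vectors. In particular
$F_0$ is totally geodesic.

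Put $p:=f_{s_0}(x)$ and $\m:=T_pF_0$, and let $\m^\perp$ be the normal space at
$p$. As $F_0$ is totally geodesic, $R(\m,\m)\m\subset\m$. For $\xi\in\m^\perp$,
the symmetric operator $R(\xi)$ preserves $\m$ by \eqref{poly}, and hence
preserves $\m^\perp$. By polarization,
$C(X,Y,Z):=R(X,Y)Z+R(X,Z)Y$ lies in $\m^\perp$ for $X,Y,Z\in\m^\perp$. The
Bianchi identity gives $3R(X,Y)Z=C(X,Y,Z)-C(Y,X,Z)$, so
$R(\m^\perp,\m^\perp)\m^\perp\subset\m^\perp$.

Thus $\langle R(\cdot,\cdot)\cdot,\cdot\rangle$ vanishes whenever an odd number
of its arguments lie in $\m^\perp$ and the others lie in $\m$. In other words,
the linear map which is ${\rm id}$ on $\m$ and $-{\rm id}$ on $\m^\perp$ preserves
$R$. By Cartan's theorem, a curvature preserving linear isometry of a tangent
space of a simply connected symmetric space is the differential of a unique
isometry ([O], Chapter 8). We obtain an involutive isometry $\sigma$ fixing $p$.
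Since $\Exp_p$ is a diffeomorphism, the fixed point set of $\sigma$ is
$F=\Exp_p\m$, which contains $F_0$ as an open subset.

For $x'\in U$, the isometry $\sigma$ fixes $f_{s_0}(x')$, and its differential
there is the reflection in $D_{x'}$. So the same construction at $x'$ produces
the same $\sigma$. As $M$ is connected, $\sigma$ does not depend on $x$. \qed

Define an involution of $G$ by $\hat\sigma(g):=\sigma g\sigma^{-1}$, and put
$H:=({\rm Fix}\,\hat\sigma)_0$. The action of $H$ on $N$ is a Hermann action. It
preserves $F$, so $H$ acts on $S(F)$.

\hd{Lemma 4.3.} {\sl For each $x\in M$, the orbit $H\cdot w(x)$ is open in
$S(F)$.}

\pf{Proof.} Put $\xi:=w(x)$ and $p:=f_{s_0}(x)$. Let
$\mathfrak g=\mathfrak k+\mathfrak p$ be the Cartan decomposition at $p$, so that
$\mathfrak p=T_pN=\m\oplus\m^\perp$ with $\m=T_pF$, and
$R(\zeta)=-({\rm ad}\,\zeta)^2|_{\mathfrak p}$ for $\zeta\in\mathfrak p$. The Lie
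algebra of $H$ contains $\m$ and $[\m^\perp,\m^\perp]$. So $H$ is transitive on
$F$, and the tangent space at $\xi$ to the orbit of the isotropy group $H_p$
contains $[[\m^\perp,\xi],\xi]=R(\xi)\m^\perp$. It therefore suffices to show
that the kernel of the symmetric operator $R(\xi)|_{\m^\perp}$ is
$\mathbb R\xi$.

For a tangent vector $\zeta$ of $N$, put
$\varphi(\zeta):=\Tr\sqrt{-R(\zeta)}$. By \eqref{list}, at every $x'\in M$,
$$\varphi(w(x'))=\sum_ia_i=\lim_{t\to+\infty}\frac{\theta'(t)}{\theta(t)} .$$
This is a positive number independent of $x'$. By Lemma 4.2, $\varphi$ is thus a
positive constant near $\xi$ on the unit sphere of $\m^\perp$.

Suppose that $R(\xi)\eta=0$ for a unit vector $\eta\in\m^\perp$ orthogonal to
$\xi$. Then $[\xi,\eta]=0$, because ${\rm ad}\,\xi$ is diagonalizable. So $\xi$
and $\eta$ lie in a maximal abelian subspace $\mathfrak a$ of $\mathfrak p$. On
$\mathfrak a$ we have $\varphi=\sum_{\alpha>0}m_\alpha|\alpha|$, the sum being
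over the positive restricted roots with their multiplicities. For small $u>0$,
each number $\alpha(\xi\cos u+\eta\sin u)$ has a fixed sign or is identically
zero. Hence, for such $u$,
$$\varphi(\xi\cos u+\eta\sin u)=c_1\cos u+c_2\sin u$$
with constants $c_1,c_2$. A function of this form cannot be a positive constant
on an interval, and we have a contradiction. \qed

\pf{Proof of Theorem C.} By Lemma 4.3 and the connectedness of $M$, the set
$w(M)$ lies in a single $H$-orbit in $S(F)$, of dimension $n$. The map
$\xi\mapsto\Exp(-s_0\xi)$ is $H$-equivariant and sends $w(x)$ to $x$. Hence $M$
lies in a single orbit $H\cdot x$ in $N$, whose dimension is at most $n$ and
therefore equal to $n$. This orbit is connected, and it is closed and embedded
because $H$ is closed in $G$. The map $M\to H\cdot x$ is a local isometry, and it
is onto since $M$ is complete.

Finally, a closed connected hypersurface of the simply connected manifold $N$ has
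a global unit normal field, and the connected group $H$ preserves this field. So
the slice representation at $x$ is trivial, which means that the orbit
$H\cdot x$ is principal. \qed

\section*{References}
{\small
\begin{description}
\setlength{\itemsep}{0pt}
\item[{\rm[B]}] J. Berndt, Real hypersurfaces with constant principal curvatures
in complex hyperbolic space, J. Reine Angew. Math. {\bf 395} (1989) 132--141.

\item[{\rm[BT]}] J. Berndt and H. Tamaru, Cohomogeneity one actions on noncompact
symmetric spaces with a totally geodesic singular orbit, Tohoku Math. J.
{\bf 56} (2004) 163--177.

\item[{\rm[C]}] \'E. Cartan, Familles de surfaces isoparam\'etriques dans les
espaces \`a courbure constante, Ann. Mat. Pura Appl. {\bf 17} (1938) 177--191.

\item[{\rm[D]}] J. E. D'Atri, Certain isoparametric families of hypersurfaces in
symmetric spaces, J. Differential Geom. {\bf 14} (1979) 21--40.

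\item[{\rm[E]}] J.-H. Eschenburg, A note on symmetric and harmonic spaces,
J. London Math. Soc. {\bf 21} (1980) 541--543.

\item[{\rm[GeT]}] J. Q. Ge and Z. Z. Tang, Geometry of isoparametric
hypersurfaces in Riemannian manifolds, Asian J. Math. {\bf 18} (2014);
arXiv:1006.2577.

\item[{\rm[GT]}] O. Goertsches and G. Thorbergsson, On the geometry of the orbits
of Hermann actions, Geom. Dedicata {\bf 129} (2007) 101--118.

\item[{\rm[HLO]}] E. Heintze, X. Liu and C. Olmos, Isoparametric submanifolds and
a Chevalley-type restriction theorem, in: Integrable systems, geometry, and
topology, AMS/IP Stud. Adv. Math. {\bf 36}, 2006, 151--190.

\item[{\rm[H]}] S. Helgason, Differential geometry, Lie groups, and symmetric
spaces, Academic Press, New York, 1978.

\item[{\rm[Koi1]}] N. Koike, Submanifold geometries in a symmetric space of
non-compact type and a pseudo-Hilbert space, Kyushu J. Math. {\bf 58} (2004)
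167--202.

\item[{\rm[Koi2]}] N. Koike, Complex equifocal submanifolds and infinite
dimensional anti-Kaehlerian isoparametric submanifolds, Tokyo J. Math.
{\bf 28} (2005) 201--247.

\item[{\rm[Koi3]}] N. Koike, Actions of Hermann type and proper complex equifocal
submanifolds, Osaka J. Math. {\bf 42} (2005) 599--611.

\item[{\rm[Koi4]}] N. Koike, The homogeneous slice theorem for the complete
complexification of a proper complex equifocal submanifold, Tokyo J. Math.
{\bf 33} (2010) 1--30.

\item[{\rm[Koi5]}] N. Koike, A Cartan type identity for isoparametric
hypersurfaces in symmetric spaces, Tohoku Math. J. {\bf 66} (2014);
arXiv:1010.1652.

\item[{\rm[L]}] D. S. P. Leung, The reflection principle for minimal submanifolds
of Riemannian symmetric spaces, J. Differential Geom. {\bf 8} (1973) 153--160.

\item[{\rm[LTY]}] H. Li, R. Tan and Z. Yao, Complete classification of
isoparametric hypersurfaces in $\mathbb H^m\times\mathbb H^n$, arXiv:2609.34876.

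\item[{\rm[Mu]}] T. Murphy, Curvature-adapted submanifolds of symmetric spaces,
Indiana Univ. Math. J. {\bf 61} (2012); arXiv:1102.4756.

\item[{\rm[N]}] K. Nomizu, Some results in E. Cartan's theory of isoparametric
families of hypersurfaces, Bull. Amer. Math. Soc. {\bf 79} (1973) 1184--1189.

\item[{\rm[O]}] B. O'Neill, Semi-Riemannian geometry, with applications to
relativity, Academic Press, New York, 1983.

\item[{\rm[S]}] J. Simons, Minimal varieties in Riemannian manifolds, Ann. of
Math. {\bf 88} (1968) 62--105.
\end{description}
}

\end{document}
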